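# Quantum Harish-Chandra isomorphism for the symplectic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generic $q$, we identify the quantum Hamiltonian reduction of $\mathcal D_q(Sp_{2n})$ at the annihilator of the $q$-oscillator representation with a spherical double affine Hecke algebra of type $C_n$. Equivalently, this algebra is the $Sp_{2n}$ skein algebra of a torus pierced by a metaplectic Wilson line.

## 1. Introduction

Let $G$ be a complex reductive group with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Taking radial parts of invariant differential operators identifies the quantum Hamiltonian reduction of $D(\mathfrak g)$ with $D(\mathfrak t)^W$. This is the *Harish-Chandra isomorphism*, established by Wallach [Wa] and Levasseur–Stafford [LS].

For $GL_n$, one can reduce along an orbit of rank one matrices instead of the origin. The outcome is a spherical rational Cherednik algebra [EG, GG]. A dimension count leaves room for just one other family: the minimal nilpotent orbit has dimension $2\dim\mathfrak t$ only in types $A$ and $C$. Losev [Lo] developed the geometry in type $C$, and Goyal [Go] proved that
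$$\big[D(\mathfrak{sp}_{2n})\big/D(\mathfrak{sp}_{2n})\,\mathrm{ad}(\mathfrak J)\big]^{Sp_{2n}}\cong eH_ce,\qquad (c_{\rm long},c_{\rm short})=(-\tfrac14,-\tfrac12).\tag{1.1}$$
Here $\mathfrak J$ is the annihilator of the oscillator representation and $H_c$ is the rational Cherednik algebra of type $C_n$.

Rational Cherednik algebras are degenerations of double affine Hecke algebras (DAHAs), which raises the problem of lifting these two isomorphisms to quantum groups. For $GL_n$ this has been done. We solve the problem for $Sp_{2n}$.

Let $\mathcal U=U_q(\mathfrak{sp}_{2n})$. Let $\mathcal D$ be the algebra of quantum differential operators on $Sp_{2n}$, with its moment map $\mu_q:\mathcal O\to\mathcal D$ from the reflection equation algebra [VV]. Let $\mathcal J\subset\mathcal O$ be the annihilator of Hayashi's $q$-oscillator representation [Ha], and put
$$\mathcal A:=\big[\mathcal D\big/\mathcal D\mu_q(\mathcal J)\big]^{\mathcal U}.$$
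Let $\mathcal S$ be the spherical DAHA of type $C_n$ with shift parameter $q^2$ and with Hecke parameter $t=q$ on both root lengths.

**Main Theorem.** *For every $n\ge1$, the quantum radial parts map is an isomorphism of $\mathbb C(q^{1/2})$-algebras $\mathcal A\cong\mathcal S$.*

The shifts attached to long and short roots are $q^4$ and $q^2$. Thus $t=q$ corresponds to the multiplicities $\frac14$ and $\frac12$ of (1.1). As in (1.1), the oscillator representation has no modulus, so $t$ is not a free parameter.

The closest earlier results in the multiplicative setting are the following:

- for $GL_n$, the isomorphism at $q=1$ [Ob], at roots of unity [VV], for formal $q$ [Jo], and for generic $(q,t)$ [Wen];
- for $GL_n$ and $SL_n$, the reduction at the trivial representation [GJV];
- for $Sp_2=SL_2$, the relation between the skein algebra of the punctured torus and the rank one DAHA (see [MS]).

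In addition, Chen–Jordan–Romaidis [CJR] use line defects to construct modules over DAHAs of type $C^\vee C_n$.

The proof has three steps:

1. Filter $\mathcal S$ by finite-dimensional subspaces, and find generators compatible with the filtration.
2. Let $\mathcal A$ act on intertwiners between Verma modules, and realize those generators as radial parts.
3. Bound the filtered pieces of $\mathcal A$ from above at $q=1$.

For $GL_n$, Wen [Wen] compares dimensions at $q=1$ in this way and lets the reduction act on Verma intertwiners modulo trace relations. We use both techniques. However, three tools of type $A$ are missing here.

First, the oscillator module has no finite-dimensional specializations, and no Etingof–Kirillov formula [EK] is available for it. Following Etingof–Varchenko [EV], we express radial parts through exchange matrices. We then show that the relevant exchange matrix is a Cauchy matrix, as happens for the classical Ruijsenaars Lax matrix (cf. [Ob]).

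Second, there is no determinant and hence no grading. With only a filtration, a description of the classical limit does not suffice: each classical relation must be derived without raising the degree. We achieve this by realizing $\mathcal A$ as a skein algebra, in which isotopies give exact relations.

Third, only one fundamental representation is minuscule. We identify the remaining radial parts by their asymptotics.

### 1.1. Further directions

Morton–Pokorny–Samuelson [MPS, Question 1.2] ask for a $t$-deformation of the Kauffman skein algebra of the torus and for an interpretation through DAHAs. Our theorem gives such an interpretation in each finite rank, but only at the parameter above.

The group $SO_{2n+1}$ has a conjugacy class of dimension $2n$, formed by the negatives of reflections, with no counterpart in the Lie algebra. It would be interesting to identify the corresponding reduction. We do not treat it, nor specializations of $q$ to algebraic numbers.

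## 2. Double affine Hecke algebras

Our references for this section are [Sa] and [Ma].

### 2.1. Definition

Let $\mathbb K=\mathbb C(q^{1/2})$, and let $R\subset\mathbb K$ be the local ring at $q^{1/2}=1$. It is a discrete valuation ring with uniformizer $\hbar=q-1$.

Let $P=\mathbb Z^n$, with orthonormal basis $\epsilon_1,\dots,\epsilon_n$, and write $|\mu|=\sum|\mu_i|$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=2\epsilon_n$. They span the lattice $Q$ and the monoid $Q^+$. The Weyl group $W$ consists of signed permutations. We put
$$\rho=(n,\dots,1),\qquad \rho^\vee=(n-\tfrac12,\dots,\tfrac12).$$

Let $\mathbb L=\mathbb K(x_1^{1/2},\dots,x_n^{1/2})$. For $\mu\in P$, let $y^\mu$ be the automorphism $x_i^{1/2}\mapsto q^{\mu_i}x_i^{1/2}$. Our ring of difference operators is $\mathbb D=\bigoplus_{\mu\in P}\mathbb L\,y^\mu$.

Set
$$\zeta(u)=q^{-1/2}\frac{1-qu}{1-u},\qquad T_i=q^{1/2}+\zeta(x^{\alpha_i})(s_i-1)\quad(1\le i\le n),\qquad T_0=s_0,$$
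where $s_0f=f(q^2x_1^{-1},x_2,\dots,x_n)$. The DAHA $\ddot{\mathcal H}$ is the $\mathbb K$-subalgebra of $\mathbb D\rtimes W$ generated by $T_0,\dots,T_n$ and the $x_i^{\pm1}$. In the notation of [Sa], this is the $C^\vee C_n$ algebra in Noumi's faithful representation, with shift $q^2$, $t=t_n=q$ and $t_0=u_0=u_n=1$.

We use the following standard facts.

- The $T_i$ generate a Hecke algebra of $\widehat W=\langle s_0,\dots,s_n\rangle=P\rtimes W$. The elements $x^\lambda T_w$, for $\lambda\in P$ and $w\in\widehat W$, form a basis of $\ddot{\mathcal H}$.
- The finite symmetrizer satisfies
$$\sum_{w\in W}q^{\ell(w)/2}T_w=q^{n^2/2}\Big(\sum_{w\in W}w\Big)\prod_{\alpha>0}\zeta(x^{-\alpha}).\tag{2.1}$$
- The elements $Y_i=T_i\cdots T_n\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}$ commute. If $f$ is a $W$-invariant Laurent polynomial, then $f(Y)$ commutes with all the $T_i$. On the orbit sum $m_\lambda$ of a dominant weight,
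$$f(Y)m_\lambda=f(q^{2\lambda+\rho^\vee})m_\lambda+\text{lower terms}.\tag{2.2}$$

### 2.2. Spherical DAHA

Dividing (2.1) by the unit $\sum_w q^{\ell(w)}\in R$ gives an idempotent $\mathbf e$. The spherical subalgebra is $\mathcal S=\mathbf e\ddot{\mathcal H}\mathbf e$. We regard it as a subalgebra of $\mathbb D$ through its faithful action on $W$-invariant functions, that is, through $\sum D_ww\mapsto\sum D_w$.

#### 2.2.1. Filtration

For $w\in y^\mu W$, put $|w|=|\mu|$. Define
$$\ddot{\mathcal H}_{\le m}=\operatorname{span}_R\{x^\lambda T_w: |\lambda|+|w|\le m\},\qquad \mathcal S_{\le m}=\mathbf e\ddot{\mathcal H}_{\le m}\mathbf e.$$
Filter the commutative ring $\mathbb C[x^{\pm1},y^{\pm1}]$ by giving $x^\lambda y^\mu$ degree $|\lambda|+|\mu|$. Let
$$d_m=\dim\mathbb C[x^{\pm1},y^{\pm1}]^W_{\le m}.$$

**Proposition 2.1.** *We have $\mathcal S_{\le l}\,\mathcal S_{\le m}\subset\mathcal S_{\le l+m}$. The $R$-module $\mathcal S_{\le m}$ is free of rank $d_m$, and setting $q^{1/2}=1$ in the coefficients of difference operators gives*
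$$\mathcal S_{\le m}/\hbar\mathcal S_{\le m}\cong\mathbb C[x^{\pm1},y^{\pm1}]^W_{\le m}.$$

*Proof.* The reflecting hyperplanes of the conjugates of $s_0$ are those on which some coordinate lies in $\frac12+\mathbb Z$. Hence a reduced word for $w$ contains $s_0$ exactly $|w|$ times. It follows that $T_wT_{w'}$ is an $R$-combination of elements $T_{w''}$ with $|w''|\le|w|+|w'|$.

We also have $T_0x^\lambda=s_0(x^\lambda)T_0$, and for $i\ge1$,
$$T_ix^\lambda=x^{s_i\lambda}T_i+(q^{1/2}-q^{-1/2})\frac{x^\lambda-x^{s_i\lambda}}{1-x^{\alpha_i}}.$$
The exponents on the right lie on the segment from $\lambda$ to $s_i\lambda$, so they have norm at most $|\lambda|$. This proves the first claim.

Modulo $\hbar$ we have $T_i\equiv s_i$. Thus $\ddot{\mathcal H}_{\le m}$ reduces to $\mathbb C[x^{\pm1},y^{\pm1}]_{\le m}\otimes\mathbb CW$, and $\mathbf e$ reduces to the averaging idempotent. The remaining claims follow because $\mathcal S_{\le m}$ is a direct summand of $\ddot{\mathcal H}_{\le m}$. ∎

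#### 2.2.2. Macdonald operators

For $r=0,1$, define
$$H_r=\sum_{\eta\in W\epsilon_1}x^{r\eta}\prod_{\alpha:\,(\eta,\alpha^\vee)=1}\zeta(x^\alpha)\;y^\eta.\tag{2.3}$$
If $f$ is $W$-invariant, then $x_1^{-r}T_0f=x_1^{-r}y^{-\epsilon_1}f$ is invariant under the stabilizer of $\epsilon_1$. By (2.1), applied to $W$ and to this stabilizer, $\mathbf ex_1^{-r}T_0\mathbf e$ equals $H_r$ up to a unit of $R$. Hence $H_r\in\mathcal S_{\le 1+r}$.

Write $D_f=f(Y)\mathbf e$ for $f\in\mathbb C[y^{\pm1}]^W$. These operators commute with $H_0$. Since $Y_i^{\pm1}\in\ddot{\mathcal H}_{\le1}$, we have $D_f\in\mathcal S_{\le\deg f}$. Its reduction modulo $\hbar$ is $f(y)$.

Call a difference operator *regular* if its coefficients expand in $\mathbb K[[x^{-\alpha_1},\dots,x^{-\alpha_n}]]$. Such an operator has the form $Z=\sum_{\gamma\in Q^+}x^{-\gamma}Z_\gamma(y)$. We call $Z_0$ its *constant term*. The next lemma is familiar from the theory of Harish-Chandra series (cf. [LeSt]).

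**Lemma 2.2.** *The operator $D_f$ is the unique regular operator that commutes with $H_0$ and has constant term $f(q^{\rho^\vee}y)$.*

*Proof.* The coefficients of $D_f$ are polynomials in functions $\zeta(q^{2j}x^\alpha)$, so $D_f$ is regular. Taking the coefficient of $x^\lambda$ in (2.2), for all dominant $\lambda$, gives its constant term.

For uniqueness, suppose $Z\neq0$ is regular, commutes with $H_0$, and has $Z_0=0$. Choose $\gamma$ of least height with $Z_\gamma\ne0$. Let $h(y)=\sum_\eta q^{(\eta,\rho^\vee)}y^\eta$ be the constant term of $H_0$. The coefficient of $x^{-\gamma}$ in $[H_0,Z]$ is
$$\big(h(q^{-2\gamma}y)-h(y)\big)Z_\gamma(y),$$
which is nonzero because $\gamma\neq0$. This is a contradiction. ∎

#### 2.2.3. Generators

For $u=(i,j)\in\mathbb Z^2$, put $|u|=|i|+|j|$ and
$$p_u=\sum_{r=1}^n\big(y_r^ix_r^j+y_r^{-i}x_r^{-j}\big).$$
The products
$$p_{u_1}\cdots p_{u_r},\qquad 0\le r\le n,\quad u_s\in(\mathbb Z^2\setminus0)/\pm,\quad \textstyle\sum|u_s|\le m,\tag{2.4}$$
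taken up to order, form a basis of $\mathbb C[x^{\pm1},y^{\pm1}]^W_{\le m}$. Indeed, each is a positive multiple of the orbit sum indexed by $u_1,\dots,u_r$, plus orbit sums indexed by fewer vectors.

We call the following elements of $\mathcal S$ the *standard generators*:

- $p_{0,j}(x)$ and $D_{p_{j,0}}$ for $j\ge1$, each of degree $j$;
- $H_1$, of degree $2$.

The use of Poisson brackets of power sums in the next proof goes back to Wallach [Wa].

**Lemma 2.3.** *The space $\mathbb K\mathcal S_{\le m}$ is spanned by products of standard generators of total degree at most $m$.*

*Proof.* Call $p_u$ *attainable* if it lifts to an element of $\mathcal S_{\le|u|}$ that is a $\mathbb K$-combination of such products of total degree at most $|u|$. The elements $p_{j,0}$, $p_{0,j}$ and $p_{1,1}$ are attainable.

Suppose $p_u$ and $p_v$ have such lifts $P_u$ and $P_v$. By Proposition 2.1, $\hbar^{-1}[P_u,P_v]$ lies in $\mathcal S_{\le|u|+|v|}$. Computing in $\mathbb D$, we find that it reduces to
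$$2\det(u,v)\,(p_{u+v}-p_{u-v}).$$

We treat $p_{i,j}$ with $i,j\ge1$ by induction on $i+j$. If $i\ge2$, the pair $(1,0),(i-1,j)$ produces $p_{i,j}-p_{i-2,j}$. If $i=1$ and $j\ge2$, the pair $(0,1),(1,j-1)$ produces $p_{1,j}-p_{1,j-2}$. Finally, the pair $(i,0),(0,j)$ produces $p_{i,j}-p_{i,-j}$.

Thus every $p_u$ is attainable. Products of the lifts reduce to the basis (2.4), so they span $\mathcal S_{\le m}$ by Nakayama's Lemma. ∎

## 3. Quantum groups

### 3.1. Quantum enveloping algebra

The algebra $\mathcal U$ has the usual generators $E_i,F_i,q^h$, with $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
$$\Delta(E_i)=E_i\otimes q^{\alpha_i}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+q^{-\alpha_i}\otimes F_i.$$
Its $R$-matrix has the form
$$\mathcal R=q^{\sum\epsilon_i\otimes\epsilon_i}\Big(1+\sum_{\gamma\in Q^+\setminus0}\mathcal R_\gamma\Big),\qquad \mathcal R_\gamma\in\mathcal U^+_\gamma\otimes\mathcal U^-_{-\gamma}.\tag{3.1}$$

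Let $\mathcal C$ be the ribbon category of finite-dimensional modules with weights in $P$. Let $V\in\mathcal C$ be the vector representation, and write $\chi_L$ for the character of $L\in\mathcal C$.

For $L\in\mathcal C$ and any weight module $X$, the sum (3.1) is finite on both $L\otimes X$ and $X\otimes L$. It defines natural isomorphisms $\beta_{L,X}$ and $\beta_{X,L}$ satisfying the hexagon identities. The graphical calculus of [RT] therefore applies to $\mathcal C$-colored ribbon graphs in the complement of a fixed planar graph colored by weight modules. The edges of that fixed graph must point upward and must not cross each other.

The module $V$ has a standard lattice $V_R$. We call a morphism *integral* if it preserves the given lattices, and we denote reduction modulo $\hbar$ by a bar. Braidings are integral and reduce to flips. Twists reduce to the identity.

Every $Sp_{2n}$-map between tensor products of $\bar V$ and $\bar V^*$ lifts to an integral morphism. Indeed, the reduction of the module of integral morphisms injects into the classical Hom space, and the dimensions agree by characters.

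### 3.2. Oscillator representation

Write $[a]=(q^a-q^{-a})/(q-q^{-1})$. Let $U$ have basis $\{u_\mu\}_{\mu\in Q}$, where $u_\mu$ has weight $\mu$, and set
$$\begin{aligned}
E_iu_\mu&=[\mu_{i+1}-\tfrac12]\,u_{\mu+\alpha_i},&F_iu_\mu&=[\mu_i-\tfrac12]\,u_{\mu-\alpha_i}\quad(i<n),\\
E_nu_\mu&=\tfrac1{[2]}\,u_{\mu+\alpha_n},&F_nu_\mu&=-\tfrac{1}{[2]}[\mu_n-\tfrac12][\mu_n-\tfrac32]\,u_{\mu-\alpha_n}.
\end{aligned}\tag{3.2}$$
These are Hayashi's operators [Ha], applied to the monomials $u_\mu=\prod\xi_i^{\mu_i-1/2}$.

The same formulas, for $\mu\in(\frac12+\mathbb Z)^n$, define a module $U'$ containing the Fock representation. All coefficients are Laurent polynomials in the $q^{\mu_i}$. Hence $U$, $U'$ and the Fock representation satisfy the same operator identities. We work with $U$ because it has a zero weight space.

Let $U_R$ be the $R$-span of the $u_\mu$. The even Weyl algebra $\mathcal W$ in the variables $\xi_i,\partial_i$ acts faithfully on $\bar U$, and $\mathfrak{sp}_{2n}$ acts through its quadratic elements. As a representation, $\mathcal W\cong\bigoplus_{j\ge0}S^{2j}\bar V$.

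**Lemma 3.1.** *Let $L$ be a tensor product of copies of $V$ and $V^*$. The $R$-module of integral morphisms $L\otimes U\to U$ is finitely generated. Its reduction embeds in $\operatorname{Hom}_{Sp_{2n}}(\bar L,\mathcal W)$.*

*Proof.* The reduction embeds in $\operatorname{Hom}_{\mathfrak{sp}_{2n}}(\bar L,\operatorname{End}\bar U)$. Let $\phi$ be a highest weight vector, of weight $\theta$, in a finite-dimensional submodule of $\operatorname{End}\bar U$. Write $\phi u_\mu=g(\mu)u_{\mu+\theta}$.

Since $\phi$ commutes with all $\xi_i\xi_j$, the function $g$ is constant. Since it commutes with $\xi_i\partial_{i+1}$, we get $\theta_2=\dots=\theta_n=0$. As $\theta\in Q$ is dominant, $\phi$ is a multiple of $\xi_1^{2j}$ for some $j\geq0$. Thus the submodule lies in $\mathcal W$.

In particular, the reduction is finite-dimensional. Lift a basis to $\phi_1,\dots,\phi_d$, and choose $d$ matrix coefficients on which the $\bar\phi_i$ are independent. From any integral morphism we can subtract an $R$-combination of the $\phi_i$ so that these coefficients vanish. If the remainder were nonzero, dividing it by the largest possible power of $\hbar$ and reducing would contradict the choice of coefficients. So the $\phi_i$ generate. ∎

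The monodromy of $V$ around $U$ is
$$K=\beta_{U,V}\beta_{V,U}=1+\hbar N\in\operatorname{End}(V\otimes U),$$
where $N$ is integral. On $V\otimes V\otimes U$, put $\beta=\beta_{V,V}\otimes1$, $K_2=1\otimes K$ and $K_1=\beta^{-1}K_2\beta$.

An *integral graph* is a ribbon graph whose edges are colored by $V$ and whose coupons are integral. Let $\mathcal E\subset\operatorname{End}(V\otimes V\otimes U)$ be the $R$-span of the values of integral graphs in the complement of a $U$-colored strand.

**Proposition 3.2.** *The following hold.*

1. *The operator $K-q^{-1}$ has rank one on every nonzero weight space of $V\otimes U$.*
2. *The partial quantum trace of $K-1$ over $V$ is a scalar in $\hbar R$.*
3. *We have $(1-\beta)(K_1-1)(K_2-1)\in\hbar\mathcal E$.*

*Proof.* Identify $\bar V$ with the span of the $\xi_i$ and $\partial_i$. Define equivariant maps between $\bar V\otimes\bar U$ and the span of the monomials $\prod\xi_i^{\mu_i-1/2}$, $\mu\in P\setminus Q$, by
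$$\pi(v\otimes u)=vu,\qquad \iota(u)=\sum_i(\xi_i\otimes\partial_iu-\partial_i\otimes\xi_iu).$$
Then $\pi\iota=-n$, so $\iota\pi$ has rank one on each nonzero weight space.

The invariants of $\operatorname{End}\bar V\otimes\mathcal W$ are spanned by $1$ and $\iota\pi$. At the vector $\xi_i\otimes u_\mu$, the diagonal entry of $\bar N$ is $2\mu_i$ by (3.1), and that of $\iota\pi$ is $\mu_i+\frac12$. Therefore
$$\bar N=2\iota\pi-1.\tag{3.3}$$

(1) By Lemma 3.1 and Nakayama's Lemma, $1$ and $N$ form a basis of the integral endomorphisms of $V\otimes U$. Thus $N$ satisfies a monic quadratic equation over $R$, whose reduction has roots $-1$ and $-2n-1$.

The same equation holds on $V\otimes U'$. The vector $u_{(1/2,\dots,1/2)}$ is killed by all the $F_i$, and $K$ acts by $q^{-1}$ on its tensor product with the lowest vector of $V$. So one root is $r_0=(q^{-1}-1)/\hbar\equiv-1$. The other is some $r_1\equiv-2n-1$.

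Now $(N-r_0)/(r_1-r_0)$ is an integral idempotent. Its reduction has rank one on each nonzero weight space, and hence so does the idempotent itself.

(2) The partial trace of $N$ is an integral endomorphism of $U$. By Lemma 3.1, it lies in $R$.

(3) Let $\mathcal E^j$ be the $R$-span of the endomorphisms of $V\otimes V\otimes U$ built from integral morphisms of $\mathcal C$ and at most $j$ copies of $N$. Then $\hbar^j\mathcal E^j\subset\mathcal E$.

Products of at most $j$ entries of $\bar N$ span the part $\mathcal W_{\le2j}$ of degree at most $2j$. By complete reducibility, $\mathcal E^j$ reduces onto the invariants of $\operatorname{End}(\bar V^{\otimes2})\otimes\mathcal W_{\le2j}$. Since $S^{2j}\bar V$ does not occur in $\bar V^{\otimes4}$ for $j>2$, Lemma 3.1 and Nakayama's Lemma show that $\mathcal E^2$ contains every integral endomorphism.

Write $K_i=1+\hbar N_i$. By (3.3), the degree four symbol of $\bar N_1\bar N_2$ is symmetric in its two output indices. Hence
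$$(1-\beta)N_1N_2\in\mathcal E^1+\hbar\mathcal E^2.$$
Multiplying by $\hbar^2$ proves the claim. ∎

### 3.3. Etingof–Kirillov theory

#### 3.3.1. Intertwiners

Extend scalars to $\mathbb L$. Let $\lambda$ be the generic weight defined by $q^{(\lambda+\rho,\epsilon_i)}=x_i^{1/2}$. For $\mu\in P$, let $M_\mu$ be the Verma module with highest weight $\lambda+\mu$ and highest vector $v_\mu$. These modules are simple, and for $L\in\mathcal C$,
$$M_\mu\otimes L\cong\bigoplus_\eta M_{\mu+\eta}^{\oplus\dim L_\eta}.$$

We need two consequences of Drinfeld's formulas [Dr]. A meridian colored by $L$ acts on $M_0$ by $\chi_L(x)$. The double braiding $B=\beta_{V,M_\mu}\beta_{M_\mu,V}$ satisfies
$$B=q^{-2n+2(\mu,\sigma)}x^\sigma\quad\text{on the summand }M_{\mu+\sigma}\subset M_\mu\otimes V.\tag{3.4}$$

Let $X$ be a weight module with weights in $P$. For a morphism $\Psi:M_\mu\otimes X\to M_{\mu+\eta}$, let $\langle\Psi\rangle\in X_\eta^*$ be the coefficient of $v_{\mu+\eta}$ in $\Psi(v_\mu\otimes-)$. This gives an isomorphism
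$$\operatorname{Hom}_{\mathcal U}(M_\mu\otimes X,M_{\mu+\eta})\cong X_\eta^*.\tag{3.5}$$
Indeed, the source $M_\mu\otimes X$ is induced from the Borel subalgebra, and the target is a dual Verma module. We write $\Psi^f$ for the morphism corresponding to $f$, letting the context determine $\mu$.

**Lemma 3.3.** *Let $X$ and $Y$ be weight modules over $\mathbb K$, one of them finite-dimensional. Let $f\in X_\eta^*$ and $g\in Y_\sigma^*$ be defined over $\mathbb K$. Then*
$$\big\langle\Psi^g\circ(\Psi^f\otimes1)\big\rangle=f\otimes g+\sum_{\gamma\in Q^+\setminus0}h_\gamma,\qquad h_\gamma\in(X_{\eta-\gamma}\otimes Y_{\sigma+\gamma})^*,$$
*and the entries of $h_\gamma$ lie in $x^{-\gamma}\mathbb K[[x^{-\alpha_1},\dots,x^{-\alpha_n}]]$.*

*Proof.* The shape of the sum follows from weights. Choose monomial bases $\{E_I\}$ of $\mathcal U^+_\gamma$ and $\{F_J\}$ of $\mathcal U^-_{-\gamma}$. For $z\in X_{\eta-\gamma}$, write
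$$\Psi^f(v_\mu\otimes z)=\sum_Jc_JF_Jv_{\mu+\eta}.$$
Applying $E_I$ gives $\sum_JS_{IJ}c_J=f(E_Iz)$, where $S$ is the Shapovalov matrix.

The entries of $x^{-\gamma/2}S$ are polynomials in the $x^{-\alpha_i}$. Up to nonzero scalars, their constant terms are the values on the $F_J$ of products of Lusztig's twisted derivations. This constant matrix is invertible, because an element of $\mathcal U^-$ killed by all those derivations is a scalar [Lu, 1.2.15]. Therefore $c_J\in x^{-\gamma/2}\mathbb K[[x^{-\alpha_i}]]$.

Next, the formula for $\Delta(F_i)$ shows that $\Psi^g(F_iv\otimes z')$ and $-\Psi^g(q^{-\alpha_i}v\otimes F_iz')$ have the same highest weight component. So the highest weight coefficient of $\Psi^g(F_Jv_{\mu+\eta}\otimes z')$ lies in $x^{-\gamma/2}\mathbb K$. ∎

#### 3.3.2. Exchange matrices

Fix $L\in\mathcal C$ and $\eta\in P$, and put $\tau=\beta_{U,L}^{-1}:L\otimes U\to U\otimes L$. Choose bases of the spaces $L_\sigma^*$ over $\mathbb K$. For a basis vector $f\in L_\sigma^*$ with $\eta-\sigma\in Q$, let $g$ be the functional dual to $u_{\eta-\sigma}$. Define two morphisms $M_0\otimes L\otimes U\to M_\eta$:
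$$\phi_f=\Psi^g\circ(\Psi^f\otimes1),\qquad \psi_f=\Psi^f\circ(\Psi^g\otimes1)\circ(1\otimes\tau).$$
By Lemma 3.3 and (3.1),
$$\begin{aligned}
\langle\phi_f\rangle&=f\otimes g+(\text{terms of lower $L$-weight}),\\
\langle\psi_f\rangle&=q^{-(\sigma,\eta-\sigma)}f\otimes g+(\text{terms of higher $L$-weight}).
\end{aligned}\tag{3.6}$$
Both families are therefore bases. Define the *exchange matrix* $C$ and its partial trace by
$$\psi_f=\sum_{f'}C_{ff'}\phi_{f'},\qquad c^L_\eta=\sum_{f\in L_\eta^*}C_{ff},$$
where the last sum runs over the chosen basis.

**Proposition 3.4.** *The function $c^L_\eta$ is a power series in the $x^{-\alpha_i}$ with constant term $\dim L_\eta$. For $\eta\in W\epsilon_1$,*
$$c^V_\eta=\prod_{\substack{\alpha>0\\(\eta,\alpha^\vee)=-1}}\frac{(1-qx^{-\alpha})(1-q^{(\alpha,\alpha)-1}x^{-\alpha})}{(1-x^{-\alpha})(1-q^{(\alpha,\alpha)}x^{-\alpha})}.\tag{3.7}$$

*Proof.* By Lemma 3.3, $C$ is a matrix of power series whose constant term is the matrix of precomposition with $\tau$. The diagonal entries of the latter are $1$ when $\sigma=\eta$. This proves the first claim.

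Now let $L=V$, and index the bases by the weights $\sigma$, which are totally ordered. By (3.6), $C$ is a product of two oppositely triangular matrices. Its principal minor on any upper set $I$ of weights is $\prod_{\sigma\in I}q^{-(\sigma,\eta-\sigma)}$. In particular,
$$\det(C_{\sigma\sigma'})_{\sigma,\sigma'\ge\eta}=\det(C_{\sigma\sigma'})_{\sigma,\sigma'>\eta}\neq0.\tag{3.8}$$

We next show that $C$ is a Cauchy matrix up to diagonal factors. On $M_0\otimes V\otimes U$, the double braiding of $V$ with $M_0\otimes U$, conjugated by $1\otimes\tau$, equals $KB$. By naturality and (3.4),
$$\phi_\sigma B=q^{-2n}x^\sigma\phi_\sigma,\qquad \psi_\sigma KB=q^{-2n}z_\sigma\psi_\sigma,\qquad z_\sigma:=q^{2(\eta-\sigma,\sigma)}x^\sigma.$$
By Proposition 3.2(1) and (3.5), the morphisms $\psi_\sigma(K-q^{-1})$ are all multiples of a single morphism. Compose them with $B$ and expand in the $\phi_{\sigma'}$. We obtain elements $r_\sigma,r'_\sigma\in\mathbb L$ such that
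$$C_{\sigma\sigma'}=\frac{r_\sigma r'_{\sigma'}}{z_\sigma-w_{\sigma'}},\qquad w_{\sigma}:=q^{-1}x^{\sigma}.$$

Cauchy's determinant formula turns (3.8) into
$$C_{\eta\eta}=\prod_{\sigma>\eta}\frac{(z_\sigma-w_\eta)(z_\eta-w_\sigma)}{(z_\sigma-z_\eta)(w_\eta-w_\sigma)}.$$
The differences $\alpha=\sigma-\eta$ are exactly the positive roots with $(\eta,\alpha^\vee)=-1$. Substituting $z_\eta=x^\eta$ and $z_\sigma=q^{-(\alpha,\alpha)}x^\sigma$ gives (3.7). ∎

## 4. Quantum Hamiltonian reduction

### 4.1. Skein description

Fix $p\in T^2$ and let $\Sigma=T^2\setminus\{p\}$. The skein algebra $\mathrm{Sk}(\Sigma)$ is spanned by isotopy classes of $\mathcal C$-colored ribbon graphs in $\Sigma\times[0,1]$. A linear combination of graphs that agree outside a ball is declared zero if its value inside the ball is zero. The product $ss'$ places $s$ above $s'$.

We use the following description from [BBJ, Co, GJS]. The algebras $\mathcal D$ and $\mathcal O$ are the internal skein algebras of $\Sigma$ and of the annulus. This means that morphisms from $L$ to these algebras are skeins with an $L$-colored endpoint. The moment map is induced by including an annulus around $p$, and $\mathrm{Sk}(\Sigma)=\mathcal D^{\mathcal U}$.

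Color the upward *Wilson line* $\{p\}\times[0,1]$ by $U$. Threading the annulus with this line gives the action of $\mathcal O$ on $U$, whose kernel is $\mathcal J$.

By complete reducibility, $\mathcal A=\mathcal D^{\mathcal U}/(\mathcal D\mu_q(\mathcal J))^{\mathcal U}$. The denominator is spanned by the results of gluing a morphism $L\to\mathcal J$ to a morphism $L^*\to\mathcal D$. This yields the description we will use:

> $\mathcal A$ is the quotient of $\mathrm{Sk}(\Sigma)$ obtained by also imposing the local relations in balls that meet the Wilson line in an unknotted arc.

### 4.2. Radial parts map

Let $M$ and $M'$ range over finite direct sums of the modules $M_\mu$. As in [Wen], consider intertwiners modulo trace relations:
$$\mathcal T=\Big(\bigoplus_M\operatorname{Hom}_{\mathcal U}(M\otimes U,M)\Big)\Big/\big\langle f\circ\Phi-\Phi\circ(f\otimes1)\big\rangle,$$
where $\Phi:M\otimes U\to M'$ and $f:M'\to M$. By semisimplicity and (3.5), $\mathcal T$ has an $\mathbb L$-basis formed by the morphisms
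$$\Psi_\mu:M_\mu\otimes U\to M_\mu,\qquad\langle\Psi_\mu\rangle(u_0)=1.$$

Draw $\Psi:M\otimes U\to M$ in a solid torus. The core is colored by $M$ and carries the coupon $\Psi$, and a $U$-colored edge runs from the boundary to the coupon. Identify the complement of a thin tube around the core with $T^2\times[0,1]$, so that this edge becomes the Wilson line.

Given a graph $s$ in $\Sigma\times[0,1]$, cut the solid torus along a meridian disc that misses the Wilson line. Evaluating the result gives a morphism
$$(M\otimes L)\otimes U\to M\otimes L,$$
where $L$ records the edges of $s$ that cross the disc. Let $\Psi\cdot s$ be its class in $\mathcal T$.

**Proposition 4.1.** *This defines a right action of $\mathcal A$ on $\mathcal T$.*

*Proof.* Isotopies away from the disc do not change the value. Moving part of the diagram through the disc, or rearranging the points on the disc, changes the value by a trace relation. The ball in a local relation can be moved off the disc, so all the defining relations of $\mathcal A$ are respected.

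A morphism $f:M'\to M$ slides along the core through every crossing. Hence $\Psi\cdot s$ depends only on the class of $\Psi$.

Finally, in $\Psi\cdot(ss')$ the graph $s$ is the one nearer the core. By the hexagon identities, the core together with $s$ can be treated as one strand, colored by $M\otimes L$. This gives $\Psi\cdot(ss')=(\Psi\cdot s)\cdot s'$. ∎

Write $\Psi_0\cdot s=\sum_\eta c_\eta(s)\Psi_\eta$. Applying the field automorphism $y^\mu$ gives $\Psi_\mu\cdot s=\sum_\eta y^\mu(c_\eta(s))\Psi_{\mu+\eta}$. Hence $s\mapsto\sum_\eta c_\eta(s)y^\eta$ is an algebra homomorphism $\mathcal A\to\mathbb D$.

To match the conventions of Section 2, put
$$g_\mu=\prod_{\alpha>0}\ \prod_{j=0}^{(\mu,\alpha^\vee)-1}\zeta\big(q^{j(\alpha,\alpha)}x^\alpha\big).$$
Here a product $\prod_{j=0}^{-r-1}$ with $r>0$ means the inverse of $\prod_{j=-r}^{-1}$. Since $g_{\mu+\nu}=g_\mu\,y^\mu(g_\nu)$, the rule $y^\mu\mapsto g_\mu y^\mu$ defines an automorphism $\Gamma$ of $\mathbb D$ fixing $\mathbb L$.

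**Definition 4.2.** The *quantum radial parts map* is
$$\mathfrak{rad}:\mathcal A\to\mathbb D,\qquad \mathfrak{rad}(s)=\sum_\eta c_\eta(s)\,g_\eta\,y^\eta.$$

Let $a_L$ and $b_L$ be the longitude and the meridian of $T^2$, colored by $L$ and framed by the surface. Let $a'$ be obtained from $a_V$ by the Dehn twist along the meridian that inserts a positive double braiding with the core.

**Proposition 4.3.** *We have*
$$\mathfrak{rad}(b_L)=\chi_L(x),\qquad \mathfrak{rad}(a_L)=D_{\chi_L},\qquad \mathfrak{rad}(a')\in\mathbb K^\times H_1.$$

*Proof.* The first formula was recalled in 3.3.1.

The class $\Psi_0\cdot a_L$ is represented by $\Phi=(\Psi_0\otimes1)\circ(1\otimes\tau)$. The maps $\Psi^f:M_0\otimes L\to M_\eta$ are the projections of a direct sum decomposition. Let $i_f$ be the corresponding inclusions. In $\mathcal T$,
$$\Phi=\sum_f\Psi^f\circ\Phi\circ(i_f\otimes1).$$
For $f\in L_\eta^*$, the summand is $\psi_f\circ(i_f\otimes1)=C_{ff}\Psi_\eta$. Therefore $c_\eta(a_L)=c_\eta^L$.

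Take $L=V$. The factor of (3.7) belonging to $\alpha$ equals $\zeta(x^{-\alpha})\,\zeta(q^{-(\alpha,\alpha)}x^\alpha)$. Its second part cancels against the corresponding factor of $g_\eta$, so
$$c^V_\eta g_\eta=\prod_{\alpha:\,(\eta,\alpha^\vee)=1}\zeta(x^\alpha).$$
Thus $\mathfrak{rad}(a_V)=H_0$. Passing to $a'$ composes $\Phi$ with $B$, up to a framing scalar. By (3.4), this multiplies the coefficient of $y^\eta$ by $x^\eta$ and by a constant, which gives the third formula.

For general $L$, the elements $a_L$ and $a_V$ commute, since they lie on parallel curves. Each $g_\eta$ is a power series in the $x^{-\alpha_i}$ with constant term $q^{(\eta,\rho^\vee)}$. By Proposition 3.4, $\mathfrak{rad}(a_L)$ is regular with constant term $\chi_L(q^{\rho^\vee}y)$. Lemma 2.2 identifies it with $D_{\chi_L}$. ∎

## 5. Isomorphism

### 5.1. Classical degeneration

#### 5.1.1. Lattices

Choose a longitude and a meridian of $T^2$ that miss $p$ and meet once. We call them the *cuts*. Their complement is an open square containing $p$.

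The *degree* of a graph in general position is the number of points at which its edges cross the cuts, after projection to $T^2$. Let $\mathcal A_{\le m}\subset\mathcal A$ be the $R$-span of the integral graphs of degree at most $m$. Then $\mathcal A_{\le l}\mathcal A_{\le m}\subset\mathcal A_{\le l+m}$. Every simple object of $\mathcal C$ is a summand of a tensor power of $V$, so
$$\mathcal A=\bigcup_m\mathbb K\mathcal A_{\le m}.$$

**Lemma 5.1.** *The $R$-module $\mathcal A_{\le m}$ is free of finite rank.*

*Proof.* Near the cuts, we can put the crossing edges into one of finitely many standard positions. The rest of the graph lies in a ball that meets the Wilson line in an unknotted arc. For a fixed position, the class of a linear combination of graphs depends only on its value in that ball. After bending edges, this value is an integral morphism $L\otimes U\to U$.

By Lemma 3.1, $\mathcal A_{\le m}$ is finitely generated. It is torsion-free because it lies in a $\mathbb K$-vector space. ∎

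Put $\bar{\mathcal A}_m=\mathcal A_{\le m}/\hbar\mathcal A_{\le m}$. We have products $\bar{\mathcal A}_l\times\bar{\mathcal A}_m\to\bar{\mathcal A}_{l+m}$ and maps $\bar{\mathcal A}_l\to\bar{\mathcal A}_m$ for $l\le m$. We do not assume that the latter maps are injective.

For an integral graph of degree at most $m$, the class in $\bar{\mathcal A}_m$ is unaffected by framings and by crossing changes between its own edges. It depends only on the reductions of the coupons. By the first fundamental theorem for $Sp_{2n}$ [Wey], each reduced coupon is a combination of pairings. Hence $\bar{\mathcal A}_m$ is spanned by products of knots of total degree at most $m$.

The class of such a knot is invariant under homotopies in $\Sigma$ *that stay within the degree bound*. It is also independent of orientation, because $V\cong V^*$.

#### 5.1.2. Words

Choose a base point in the square. Let $a$ and $b$ be based loops in the longitude and meridian directions, each crossing the cuts once. Let $k$ be a loop around $p$ inside the square. We choose paths and orientations so that $k$ evaluates to $K$ and
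$$ab=kba\quad\text{in }\pi_1(\Sigma).$$

For a word $w$ in $a^{\pm1},b^{\pm1},k^{\pm1}$, let $|w|$ be the number of letters other than $k^{\pm1}$. A knot following $w$ has a well-defined class $\operatorname{tr}(w)\in\bar{\mathcal A}_m$ for every $m\ge|w|$. This class is unchanged by cyclic rotation, by inversion, and by cancelling adjacent inverse letters. We extend $\operatorname{tr}$ linearly and put $\kappa=k-1$.

**Lemma 5.2.** *The following relations hold in $\bar{\mathcal A}_m$ whenever each term has total length at most $m$.*

1. *$\operatorname{tr}(\kappa)=0$ and $\operatorname{tr}(\kappa w_1\kappa w_2)=\operatorname{tr}(\kappa w_1)\operatorname{tr}(\kappa w_2)$.*
2. *Inside a trace, one may substitute*
$$\begin{aligned}ab-ba&=\kappa ba,& a^{-1}b^{-1}-b^{-1}a^{-1}&=b^{-1}a^{-1}\kappa,\\ a^{-1}b-ba^{-1}&=-a^{-1}\kappa b,& ab^{-1}-b^{-1}a&=-b^{-1}k^{-1}\kappa a.\end{aligned}$$
3. *$\operatorname{tr}(a^i)=\operatorname{tr}((k^{-1}a)^i)$ and $\operatorname{tr}(b^j)=\operatorname{tr}((kb)^j)$.*

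*Proof.* The first identity in (1) is Proposition 3.2(2). For the second, close up the two $V$-strands in Proposition 3.2(3) along $w_1$ and $w_2$. The error term is supported in the square, so it closes up to an element of $\hbar\mathcal A_{\le m}$.

For (2), a small circle around the intersection point of the cuts reads the cyclic word $k^{-1}aba^{-1}b^{-1}$. Pushing a strand across this point exchanges two halves of the circle and preserves the degree. The resulting moves are
$$ab=kba,\qquad a^{-1}b^{-1}=b^{-1}a^{-1}k,\qquad ba^{-1}=a^{-1}kb,\qquad ab^{-1}=b^{-1}k^{-1}a.$$
They give the four substitutions.

For (3), the words $a$ and $k^{-1}a=bab^{-1}$ describe simple closed curves passing on opposite sides of $p$. They cobound an annulus in $\Sigma$. So an ambient isotopy takes a knot winding $i$ times along the first to one winding $i$ times along the second. Both knots have degree $|i|$. No crossing is changed, so they are equal in $\mathcal A$ regardless of the degrees reached during the isotopy. The same argument applies to $b$ and $kb=aba^{-1}$. ∎

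#### 5.1.3. Straightening

**Lemma 5.3.** *If $|w|\le m$, then $\operatorname{tr}(\kappa w)=0$ in $\bar{\mathcal A}_m$. Consequently $\operatorname{tr}(w)=\operatorname{tr}(a^ib^j)$, where $i$ and $j$ are the exponent sums of $a$ and $b$ in $w$.*

*Proof.* We use induction on $m$. By Lemma 5.2(1), $\operatorname{tr}(\kappa^2k^j)=0$. Thus $\operatorname{tr}(\kappa k^j)=\operatorname{tr}(\kappa)=0$ for all $j$, which settles $m=0$.

Let $m>0$. If $|w_1|+|w_2|\le m$, then one of the two words has length less than $m$. By Lemma 5.2(1) and induction, $\operatorname{tr}(\kappa w_1\kappa w_2)=0$.

Hence $\operatorname{tr}(\kappa w)$ is unchanged when we delete the letters $k^{\pm1}$ from $w$. By Lemma 5.2(2), it is also unchanged when we permute the remaining letters. If any letters then cancel, induction applies. It remains to treat
$$\varepsilon_{ij}=\operatorname{tr}(\kappa a^ib^j),\qquad |i|+|j|=m.$$

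Suppose $ij\ne0$. We pass from $a^ib^j$ to $b^ja^i$ by $|ij|$ exchanges of adjacent letters. By Lemma 5.2(2) and cyclicity, each exchange contributes $\operatorname{sgn}(ij)\,\varepsilon_{ij}$. Therefore
$$0=\operatorname{tr}(a^ib^j)-\operatorname{tr}(b^ja^i)=ij\,\varepsilon_{ij}.$$
If $j=0$, remove the letters $k^{\pm1}$ from $(k^{-1}a)^i$ one at a time. Lemma 5.2(3) gives
$$0=\operatorname{tr}((k^{-1}a)^i)-\operatorname{tr}(a^i)=-i\,\varepsilon_{i0}.$$
In the same way, $j\,\varepsilon_{0j}=0$. This proves the first assertion.

We may now delete the letters $k^{\pm1}$ from any trace and permute the rest, which proves the second. ∎

The last step uses a Pfaffian identity. Chen–Ngô [CN] use the Pfaffian for a similar purpose in their study of commuting elements of $\mathfrak{sp}_{2n}$.

**Proposition 5.4.** *We have $\dim_{\mathbb K}\mathbb K\mathcal A_{\le m}\le d_m$.*

*Proof.* Let $\omega$ be the symplectic form on $\bar V$. For any $2n+2$ vectors $v_i\in\bar V$, the matrix $(\omega(v_i,v_j))$ has zero Pfaffian. Expanding the Pfaffian expresses the identity of $\bar V^{\otimes(n+1)}$ as a linear combination of the other Brauer diagrams.

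Consider a product of more than $n$ traces. Insert this relation near the base point, on one strand from each of $n+1$ components. Every diagram other than the identity joins two different components, and none changes the degree. So the product is a combination of products with fewer factors.

By Lemma 5.3 and $\operatorname{tr}(1)=2n$, the space $\bar{\mathcal A}_m$ is therefore spanned by the products
$$\operatorname{tr}(a^{i_1}b^{j_1})\cdots\operatorname{tr}(a^{i_r}b^{j_r}),\tag{5.1}$$
where the vectors $u_s=(i_s,j_s)$ range over the index set of (2.4). There are $d_m$ of these. Lemma 5.1 completes the proof. ∎

### 5.2. Proof of the Main Theorem

**Theorem 5.5.** *For every $m$, the map $\mathfrak{rad}$ restricts to a bijection $\mathbb K\mathcal A_{\le m}\to\mathbb K\mathcal S_{\le m}$. In particular, it is an algebra isomorphism $\mathcal A\cong\mathcal S$.*

*Proof.* The power sum $\sum_r(x_r^j+x_r^{-j})$ is a combination of characters of simple summands of $V^{\otimes j'}$ with $j'\le j$. For such a summand $L$, both $a_L$ and $b_L$ lie in $\mathbb K\mathcal A_{\le j}$. The curve $a'$ has degree two.

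By Proposition 4.3, each standard generator of degree $j$ thus lies in $\mathfrak{rad}(\mathbb K\mathcal A_{\le j})$. Lemma 2.3 gives
$$\mathfrak{rad}(\mathbb K\mathcal A_{\le m})\supset\mathbb K\mathcal S_{\le m}.$$
The right side has dimension $d_m$ by Proposition 2.1. The space $\mathbb K\mathcal A_{\le m}$ has dimension at most $d_m$ by Proposition 5.4. So the inclusion is an equality, and $\mathfrak{rad}$ is injective on $\mathbb K\mathcal A_{\le m}$. ∎

### 5.3. Consequences

**Corollary 5.6.** *The algebra $\mathcal A$ is a domain, generated by the $a_L$, the $b_L$ and $a'$. For each $(i,j)\in(\mathbb Z^2\setminus0)/\pm$, choose a $V$-colored knot following $a^ib^j$, and order these knots. The ordered products of at most $n$ of them, with repetitions allowed, form a basis of $\mathcal A$.*

*Proof.* The first sentence follows from Theorem 5.5 and Lemma 2.3, because $\mathbb D$ is a domain. The products of total degree at most $m$ lift the elements (5.1), so they span $\mathcal A_{\le m}$ by Nakayama's Lemma. Their number equals its rank. ∎

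We also obtain a type $C$ form of the Etingof–Kirillov theorem for generic highest weights. With formal variables $s_1,\dots,s_n$, define
$$\varphi=\sum_{\gamma\in Q^+}s^{\lambda-\gamma}\operatorname{Tr}\big(\Psi_0(-\otimes u_0)\ \big|\ (M_0)_{\lambda-\gamma}\big).$$
Let $y^\mu$ act on the symbol $s^\lambda$ by multiplication by $s^\mu$.

**Corollary 5.7.** *For every $W$-invariant Laurent polynomial $f$, we have $\Gamma^{-1}(D_f)\,\varphi=f(s)\,\varphi$.*

*Proof.* The weighted trace is well defined on $\mathcal T$, and it sends $\Psi_\eta$ to $y^\eta\varphi$. Since $\tau$ is triangular and its diagonal part is trivial on $L\otimes u_0$, the trace sends $\Psi_0\cdot a_L$ to $\chi_L(s)\varphi$. Proposition 4.3 gives the claim for $f=\chi_L$, and the characters span the invariants. ∎
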